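# Spin gap and triplet condensation in the nearest-neighbor RVB liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin excitations of the nearest-neighbor RVB state of spins 1/2 on the square lattice. Eder described them approximately as triplet bond bosons, which are gapped in the liquid and condense at $(\pi,\pi)$ in the antiferromagnet. We prove exact counterparts of both statements. First, a finite-range, SU(2)-invariant parent Hamiltonian of the RVB state has a spin gap that is uniform in the system size. Nothing is assumed about the singlet excitations, which are expected to be gapless. Second, the staggered magnetization of an arbitrary state is at most a constant times the square root of its triplet density, counted with the non-orthogonality of the dimer coverings fully included. The triplet condensate attains this bound up to a constant factor.

## I. Introduction

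The resonating valence bond (RVB) liquid is the standard picture of an antiferromagnet that has lost its magnetic order. Its simplest wave function [1,2], on an $L\times L$ periodic square lattice with $L$ even and $N=L^2$ spins, is

$$|RVB\rangle=\sum_a\ \bigotimes_{b\in a}|s_b\rangle . \tag{1}$$

Here $a$ runs over the dimer coverings, and $|s_b\rangle$ is the singlet on the bond $b$, oriented from the even to the odd sublattice.

Eder [3] took (1) as the vacuum for an expansion in triplet bond bosons [4]. He obtained a spin-1 mode that is gapped in the disordered state, and identified Néel order with its condensation at $\mathbf Q=(\pi,\pi)$. The magnetization then varies as the square root of the condensate density. The calculation truncates the loop expansion of the overlaps, neglects part of the non-orthogonality, and uses a Gutzwiller approximation with parameters from small clusters. We ask which of its conclusions hold exactly.

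The Heisenberg model itself is now known to be Néel ordered at zero temperature [5]. The question of the gap must therefore be posed for a Hamiltonian whose ground state really is (1). Such Hamiltonians have been constructed [6,7], but their spectra are poorly understood. Klein's five-site interaction has zero-energy triplets on the periodic square lattice, and for improved models the evidence for a spin gap is numerical [8]. Simulations of (1) find exponentially decaying spin correlations but algebraic dimer correlations [9], so the singlet spectrum should be gapless. This rules out the methods used for AKLT models [10], which bound the full gap. To our knowledge no spin gap has been proved for a parent Hamiltonian of (1).

Our proof has two parts. The first shows that no local operator with spin 1 can act appreciably within the singlet background. The mechanism is Polyakov's [11]: noncommuting rotations reduce the stiffness a little on every length scale. Rigorous decay theorems for classical spins were obtained recently [12], and the idea of averaging pairs of rotations over many scales comes from that line of work. We need an operator version of it, which serves only as a tool. The second part turns this property of the ground states into a gap, by an iteration that does not involve the singlet spectrum.

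## II. Spin excitations of the singlet background

Let $\Lambda_R(x)$ be the square of sites within distance $R$ of $x$ in the maximum norm. The letters $c,C$ denote positive constants independent of $L$ and of all length scales introduced below. We write $\mathbf S=\sum_x\mathbf S_x$. A *vector operator* obeys $[S^\alpha,O^\beta]=i\epsilon^{\alpha\beta\gamma}O^\gamma$, and $\|\mathbf O\|$ is the common norm of its components.

Call a site of a cluster interior if its four neighbors belong to the cluster. A *local valence bond state* consists of singlets on disjoint bonds of the cluster that cover all interior sites, times an arbitrary state of the remaining spins. We use the following result, which its authors established by a finite rank computation.

> **Wildeboer and Seidel [13].** There is a finite cell of the square lattice whose local valence bond states span the *direct* sum of four subspaces, labeled by the neighbor with which the central site is paired.

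For a bond $b=(x,x+\hat\mu)$, center this cell at $x$. Let $n_b$ be the non-orthogonal projector onto the summand in which $b$ is occupied, extended by zero on the orthogonal complement of the direct sum. It commutes with spin rotations. The vector operator

$$\mathbf A_{x,\mu}=\tfrac12(\mathbf S_x-\mathbf S_{x+\hat\mu})\,n_b$$

turns a singlet on $b$ into a triplet, and gives zero if $b$ is empty.

Fix $r$ so that $\Lambda_r(x)$ contains the cells centered at $x$ and at its neighbors. Let $p_x$ be the orthogonal projector onto the span of the local valence bond states of $\Lambda_r(x)$. In each such state $x$ belongs to exactly one singlet, on which the two spins act with opposite signs. Hence

$$\mathbf G_x=\mathbf S_x-\sum_\mu(\mathbf A_{x,\mu}-\mathbf A_{x-\hat\mu,\mu})$$

is a vector operator supported in $\Lambda_r(x)$, with

$$\mathbf G_x\,p_x=0,\qquad \sum_x\mathbf G_x=\mathbf S. \tag{2}$$

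This is a Gauss law with a non-Hermitian generator. For a real function $f$ we put $\mathbf S(f)=\sum_xf_x\mathbf S_x$ and

$$\mathbf G(f)=\sum_xf_x\mathbf G_x=\mathbf S(f)+\sum_{x,\mu}(f_{x+\hat\mu}-f_x)\,\mathbf A_{x,\mu}. \tag{3}$$

We consider the two Hamiltonians

$$H_K=\sum_x(1-p_x),\qquad H_{RVB}=\sum_x(1-p'_x)\ \ge\ H_K. \tag{4}$$

The first is of Klein type and annihilates every singlet covering. The second is a parent Hamiltonian of the usual kind [7]. In it, $p'_x$ projects onto the span of those states of $\Lambda_r(x)$ in which all local coverings with the same uncovered sites are added with equal amplitude. Each term of $H_{RVB}$ annihilates (1). Both Hamiltonians have finite range and are SU(2) invariant.

**Theorem 1.** *There is a $\Delta>0$ such that, for all sufficiently large even $L$, every state orthogonal to the total singlets has energy at least $\Delta$ under $H_K$. The same holds for $H_{RVB}$, and for every other Hamiltonian $H\ge H_K$.*

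For the second result we must count triplets, which is delicate because the coverings are overcomplete. Let $F_m$ be the span of all dimer coverings that carry triplets on at most $m$ dimers and singlets on the others. Then $F_0\subset F_1\subset\dots\subset F_{N/2}$, and the last space is the whole Hilbert space. Define the triplet number $\mathcal N$ to equal $m$ on the orthogonal complement of $F_{m-1}$ in $F_m$. This extends to all orders the orthogonalization that Ref. [3] performs for two dimers. A triplet counts only if it cannot be removed by re-expanding the state in other coverings.

For a normalized state put

$$\delta=\frac{\langle\mathcal N\rangle}{N},\qquad \mathbf M=\sum_xe^{i\mathbf Q\cdot x}\mathbf S_x,\qquad m_s^2=\frac{\langle\mathbf M^2\rangle}{N^2}.$$

The triplet condensate at momentum $\mathbf Q$ is

$$|\Psi_h\rangle\propto\sum_a\bigotimes_{b\in a}\big(|s_b\rangle+\tanh h\;|t_b\rangle\big), \tag{5}$$

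with $|t_b\rangle=(|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle)/\sqrt2$. The momentum arises from the alternating orientation of the singlets.

**Theorem 2.** *For all sufficiently large even $L$, every normalized state $\psi$ and every wave vector $\mathbf k$,*

$$\frac1N\Big\|\sum_xe^{i\mathbf k\cdot x}S^\alpha_x\,\psi\Big\|^2\le C\,(1+\langle\mathcal N\rangle). \tag{6}$$

*In particular $m_s^2\le C(\delta+1/N)$. For the condensate (5) with $0<h\le1$,*

$$c\,h\ \le\ m_s\ \le\ C\sqrt{\delta+1/N}\ \le\ C'\,(h+N^{-1/2}). \tag{7}$$

Sections III and IV derive the estimate on which both theorems rest, Eq. (13). A reader willing to accept it can continue with Section V.

## III. Creation of two triplets

Let $s\ge r$. Let $f,g$ be real functions supported in a square of radius $4s$, bounded by 1, and changing by at most $1/s$ across any bond. Let $\psi$ be a unit vector annihilated by all $\mathbf G_x$ with $x$ in that square. We show that

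$$\|G^\alpha(f)^\dagger\psi\|\le C,\qquad \|G^\alpha(f)^\dagger G^\beta(g)^\dagger\psi\|\le C\quad(\alpha\ne\beta). \tag{8}$$

By symmetry it suffices to treat $u=G^1(f)$ and $v=G^2(g)$.

Consider a nested commutator of two or four factors from $u,u^\dagger,v,v^\dagger$, in which the $u$'s and the $v$'s each occur an even number of times. **Its norm is at most $C$.** To see this, insert (3) and sort the terms by the number of factors $\mathbf A$ or $\mathbf A^\dagger$.

- With two or more such factors, there are $O(s^2)$ nonzero local terms, each of norm $O(s^{-2})$.
- With exactly one, on a bond $b$, replace $f$ and $g$ in the remaining factors by their values at an endpoint of $b$. The total error is again $O(s^2\cdot s^{-2})$. What remains is a linear combination of the components of a vector operator. It is invariant under rotations by $\pi$ about all three axes, because the indices 1 and 2 each occur an even number of times. It therefore vanishes.
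- With none, we have combinations of the components of single spins. They vanish for the same reason.

The first case also gives $\|[u-u^\dagger,v-v^\dagger]\|\le C$.

Since $\|[u,u^\dagger]\|\le C$, every vector $\phi$ obeys

$$\|u^\dagger\phi\|^2\le\|u\phi\|^2+C\|\phi\|^2. \tag{9}$$

Taking $\phi=\psi$ gives the first bound in (8). Taking $\phi=u^\dagger\psi$, for which $u\phi=[u,u^\dagger]\psi$, gives $\|u^{\dagger2}\psi\|\le C$. The same holds for $v$.

Now put $X=[u,v^\dagger]$ and $Y=[u,v]$, and let $\langle\cdot\rangle$ denote the expectation in $\psi$. We have $Y\psi=0$, so $\|Y^\dagger\psi\|^2=\langle[Y,Y^\dagger]\rangle\le C$. The identity

$$[u-u^\dagger,v-v^\dagger]=Y-Y^\dagger-X+X^\dagger$$

then yields $\|(X-X^\dagger)\psi\|\le C$. Commuting annihilators to the right and their adjoints to the left, we also find

$$\langle u^2v^{\dagger2}\rangle=2\langle X^2\rangle+\langle[u,[X,v^\dagger]]\rangle .$$

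The left side is bounded by the Schwarz inequality, and the last term by the commutator estimate. Thus $|\langle X^\dagger\psi|X\psi\rangle|\le C$. It follows that $\|X\psi\|^2\le C+C\|X\psi\|$, so $\|X\psi\|\le C$. Equation (9) with $\phi=v^\dagger\psi$, for which $u\phi=X\psi$, completes the proof of (8).

## IV. Extension to large distances

For $r\le R\le L/4$, let $P_R(x)$ project onto the states fixed by every $p_y$ with $\Lambda_r(y)\subset\Lambda_R(x)$. These projectors are SU(2) invariant, are supported in $\Lambda_R(x)$, and decrease with $R$. We claim that for large $R\le L/16$ and any vector operator $\mathbf O$ supported in $\Lambda_R(x)$,

$$\|P_{4R}(x)\,\mathbf O\,P_{4R}(x)\|\le\frac{C}{\sqrt{\ln R}}\,\|\mathbf O\|. \tag{10}$$

Fix smooth functions $\Theta$ and $W$ on the plane, with values in $[0,1]$. Let $\Theta$ equal 1 on $[-2,2]^2$ and vanish outside $[-3,3]^2$. Let $W$ be even, equal 1 on $[-1,1]^2$ and vanish outside $[-2,2]^2$. Put $\theta_y=\Theta((y-x)/R)$ and $w_s(y)=W(y/s)$. For $2r\le s\le R/8$ define the vector operator

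$$T_s^\gamma=i\sum_{y,z}\theta_y\,w_s(y-z)\,\epsilon^{\gamma\alpha\beta}\,G_z^\beta G_y^\alpha , \tag{11}$$

with repeated spin indices summed. Let $\psi$ be a unit vector in the range of $P_{4R}(x)$. By (2), $\mathbf T_s\psi=0$. We need three further properties.

**(a) $\mathbf T_s$ rotates $\mathbf O$.** Split $\theta_y$ into $\frac12(\theta_y+\theta_z)$ and $\frac12(\theta_y-\theta_z)$. In the first part, antisymmetry in $\alpha,\beta$ replaces the product by half the commutator $\epsilon^{\gamma\alpha\beta}[G_z^\beta,G_y^\alpha]$. This commutator is symmetric in $y,z$, and it vanishes unless $|y-z|\le2r$, where $w_s=1$. By (2) the first part is therefore

$$\tfrac i2\,\epsilon^{\gamma\alpha\beta}[S^\beta,G^\alpha(\theta)]=G^\gamma(\theta).$$

Hence

$$T_s^\gamma=G^\gamma(\theta)+\frac i2\sum_{y,z}(\theta_y-\theta_z)\,w_s(y-z)\,\epsilon^{\gamma\alpha\beta}G_z^\beta G_y^\alpha . \tag{12}$$

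The double sum, and the terms $\mathbf A$ in $\mathbf G(\theta)$, are supported outside $\Lambda_R(x)$. Thus $[T_s^\gamma,\mathbf O]=[S^\gamma,\mathbf O]$.

**(b) $\|T_s^{\gamma\dagger}\psi\|\le C$.** The first term in (12) is covered by (8) at scale $R$. In the second, insert a smooth partition of unity in $y$, with cells of radius $s$ centered on a grid of spacing $s$. This splits it into $O(R^2/s^2)$ operators $B_j$.

Measure $y$ and $z$ from the center of cell $j$ in units of $s$. The kernel of $B_j$ is then $s/R$ times a smooth function supported in $[-3,3]^4$, whose derivatives are bounded uniformly in $j,s,R$. Expand this function in a real Fourier series of period 8. Multiply by a fixed smooth cutoff in each of $y$ and $z$, equal to 1 on $[-3,3]^2$ and supported in $(-4,4)^2$. Because the Fourier coefficients decay faster than any power, the kernel takes the form

$$\frac sR\sum_n a_nf_n(y)g_n(z),\qquad\sum_n|a_n|\le C,$$

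with $f_n,g_n$ as in Section III. All the $\mathbf G$'s involved annihilate $\psi$, since $3R+7s+r\le4R$. So (8) gives $\|B_j^\dagger\psi\|\le Cs/R$.

If $B_j$ and $B_k$ have disjoint supports, then $\langle B_jB_k^\dagger\rangle=\langle B_k^\dagger B_j\rangle=0$. Each $B_j$ overlaps a bounded number of others. Therefore $\|\sum_jB_j^\dagger\psi\|^2\le C(R/s)^2(s/R)^2=C$.

**(c) Different scales are orthogonal.** Let $s'\ge8s$. The $\mathbf G$'s in (11) annihilate $\psi$, as does $\mathbf T_s$. Hence

$$\langle T_s^\gamma T_{s'}^{\gamma\dagger}\rangle=-i\sum_{y,z}\theta_y\,w_{s'}(y-z)\,\epsilon^{\gamma\alpha\beta}\big\langle[[T_s^\gamma,G_y^{\alpha\dagger}],G_z^{\beta\dagger}]\big\rangle .$$

The double commutator vanishes unless $|y-z|\le4s+4r\le s'$, where $w_{s'}=1$. The sum over $z$ thus replaces $G_z^{\beta\dagger}$ by $S^\beta$. With $\gamma$ summed, $V^\beta=\epsilon^{\gamma\alpha\beta}[T_s^\gamma,G_y^{\alpha\dagger}]$ is a vector operator, so $[V^\beta,S^\beta]=0$. Consequently

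$$\sum_\gamma\langle T_s^\gamma T_{s'}^{\gamma\dagger}\rangle=0 .$$

Let $\mathbf T$ be the average of $\mathbf T_s$ over the $n\ge c\ln R$ allowed scales of the form $s=2r\cdot8^j$. By (b) and (c), $\sum_\gamma\|T^{\gamma\dagger}\psi\|^2\le C/n$. By (a), $O^3=-i[T^1,O^2]$. With $P=P_{4R}(x)$ we have $T^1P=0$, and so $PO^3P=-iPT^1O^2P$. This proves (10).

The left side of (10) is again the norm of a vector operator, now supported in $\Lambda_{4R}(x)$. We can therefore iterate, and $j$ steps give a factor $C^j/\sqrt{j!}$. For $\mathbf O=\mathbf S_x$ or $\mathbf A_{x,\mu}$ and $r\le R\le L/4$ we obtain

$$\|P_R(x)\,\mathbf O\,P_R(x)\|\le\eta(R),\qquad\eta(R)\le C_pR^{-p}\quad\text{for every }p. \tag{13}$$

This is local indistinguishability in the sense of Ref. [14], but only for operators that carry spin. Singlet operators do distinguish the coverings.

## V. Spin gap

We first prove a spin gap for

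$$H'=\sum_x\big(1-P_\ell(x)\big),$$

where $\ell$ is large but independent of $L$, and $L\ge4\ell$. Constants in this section do not depend on $\ell$. Let $\Pi_E$ project onto the energies $\le E$ of $H'$. We will write the total spin as a sum of local densities in two ways.

The first density comes from the Gauss law. Put

$$\hat{\mathbf A}_{x,\mu}=(1-P_{\ell-1}(x))\,\mathbf A_{x,\mu}\,P_{\ell-1}(x)+\text{H.c.},\qquad \boldsymbol\sigma_x=\mathbf S_x-\sum_\mu(\hat{\mathbf A}_{x,\mu}-\hat{\mathbf A}_{x-\hat\mu,\mu}).$$

Then $\boldsymbol\sigma_x$ is a Hermitian vector operator of norm at most $C$, supported in $\Lambda_\ell(x)$, and $\sum_x\boldsymbol\sigma_x=\mathbf S$. Equations (2) and (13) give $\|\boldsymbol\sigma_xP_\ell(x)\|\le4\eta(\ell-1)$. Hence $\pm\sigma_x^\alpha\le C_1(1-P_\ell(x))+8\eta(\ell-1)$. For any set $\Omega$ of sites it follows that

$$\Big\|\Pi_E\sum_{y\in\Omega}\sigma_y^\alpha\,\Pi_E\Big\|\le C_1E+8|\Omega|\,\eta(\ell-1). \tag{14}$$

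The second density is the spin filtered in frequency, a device we take from Ref. [15]. Fix a real, even Schwartz function $F$ whose Fourier transform equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $0<\Gamma\le1$ let

$$\boldsymbol\tau_x(\Gamma)=\int dt\;\Gamma F(\Gamma t)\,e^{iH't}\,\mathbf S_x\,e^{-iH't},\qquad u(E,\Gamma)=\max_x\|\Pi_E\boldsymbol\tau_x(\Gamma)\Pi_E\| .$$

This too is a Hermitian vector operator of norm at most $C$. It sums to $\mathbf S$ because $\mathbf S$ is conserved, and it changes the energy by at most $\Gamma$. Filtering $\boldsymbol\tau_x(\Gamma)$ again at width $\Gamma/2$ gives $\boldsymbol\tau_x(\Gamma/2)$, so

$$u(E,\Gamma/2)\le C\,u(E,\Gamma). \tag{15}$$

Let $\boldsymbol\rho_y$ stand for either $\boldsymbol\sigma_y$ or $\boldsymbol\tau_y(\Gamma)$, and put $\lambda=\ell^3/\Gamma$. The Appendix shows that

$$\|[\rho_y^\alpha,\tau_x^\beta]\|\le C_p\,(\lambda/|x-y|)^p\qquad\text{for }|x-y|\ge\lambda. \tag{16}$$

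Now use the spin algebra in the form $\tau_x^3=-i\sum_y[\rho_y^1,\tau_x^2]$, and multiply by $\Pi_E$ on both sides. For $y\in\Lambda_R(x)$ we may insert $\Pi_{E+\Gamma}$ between the two factors. The other $y$ are controlled by (16). For any $R\ge\lambda$ and $p>2$ this gives

$$u(E,\Gamma)\le2\kappa\,u(E+\Gamma,\Gamma)+C_p\lambda^pR^{2-p}, \tag{17}$$

where

$$\kappa=\max_x\Big\|\Pi_{E+\Gamma}\sum_{y\in\Lambda_R(x)}\rho_y^1\,\Pi_{E+\Gamma}\Big\| .$$

Equation (17) remains valid when $\Lambda_R(x)$ is the whole torus. We apply it in two stages.

**First stage: $\boldsymbol\rho=\boldsymbol\sigma$.** Fix $E_*\in(0,1]$ with $C_1E_*\le1/8$. Choose

$$\Gamma_0=\frac{E_*}{2\ell},\qquad\lambda_0=\frac{2\ell^4}{E_*},\qquad R=\ell^5,\qquad p=40 .$$

For large $\ell$, Eqs. (13) and (14) give $\kappa\le1/4$ whenever $E+\Gamma_0\le E_*$. Applying (17) $\ell$ times, from $E_*/2$ up to $E_*$, we find

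$$u(E_*/2,\Gamma_0)\le C\,2^{-\ell}+C\ell^{-30}\le\lambda_0^{-6}, \tag{18}$$

again for large $\ell$.

**Second stage: $\boldsymbol\rho=\boldsymbol\tau$.** Now $\kappa$ is itself proportional to $u$, and the recursion becomes quadratic. Put

$$\Gamma_n=2^{-n}\Gamma_0,\quad\lambda_n=2^n\lambda_0,\quad E_0=E_*/2,\quad E_{n+1}=E_n-\Gamma_{n+1},\quad u_n=u(E_n,\Gamma_n).$$

Use (17) with $E=E_{n+1}$, $\Gamma=\Gamma_{n+1}$, $R=\lambda_{n+1}^2$ and $p=12$. By (15), $\kappa\le CR^2u_n$, and

$$u_{n+1}\le C\lambda_{n+1}^4\,u_n^2+C\lambda_{n+1}^{-8}. \tag{19}$$

If $u_n\le\lambda_n^{-6}$, the right side is at most $C_2\lambda_{n+1}^{-8}$. We fix $\ell$ so large that (18) holds and $\lambda_0^2\ge C_2$. Induction then gives $u_n\le\lambda_n^{-6}$ for all $n$.

All the energies satisfy $E_n\ge E_*/2-\Gamma_0\ge E_*/4$. Therefore, at fixed $L$,

$$\|S^\alpha\,\Pi_{E_*/4}\|\le Nu_n\longrightarrow0\qquad(n\to\infty).$$

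Every eigenstate of $H'$ with energy at most $E_*/4$ is thus exactly a singlet.

It remains to return to the range $r$. Let $g_\ell>0$ be the smallest nonzero eigenvalue of $\sum(1-p_y)$, summed over the $y$ with $\Lambda_r(y)\subset\Lambda_\ell(x)$. It depends on neither $x$ nor $L$. This sum is at least $g_\ell(1-P_\ell(x))$, so $(2\ell+1)^2H_K\ge g_\ell H'$. Theorem 1 follows with

$$\Delta=\frac{g_\ell E_*}{4(2\ell+1)^2}.$$

The theorem applies directly to the bond bosons of Ref. [3]. A state with one triplet on the bond $b$, and the RVB state on the remaining sites, has total spin 1. It is annihilated by every term of $H_{RVB}$ whose square misses $b$. Divide the terms into at most $(4r+1)^2$ classes, each consisting of disjoint squares. The state lies in the spectral subspace where the sum over any one class is at most 2, and so does every superposition of such states. Hence all one-triplet states, at every momentum, satisfy

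$$\Delta\le\langle H_{RVB}\rangle\le2(4r+1)^2. \tag{20}$$

Moreover, the dynamical spin structure factor of the RVB state vanishes identically for frequencies below $\Delta$.

## VI. Triplet condensation and antiferromagnetic order

We first prove (6) for a unit vector $\psi\in F_m$, with $m$ in place of $\langle\mathcal N\rangle$. Let $R_j=4^jr$ for $0\le j\le J$, where $R_J$ is the last of these radii not exceeding $L/4$. Write $P_j=P_{R_j}(x)$ and $P_{-1}=1$. Then

$$S_x^\alpha=\sum_{j=0}^JO_{x,j}+P_JS_x^\alpha P_J,\qquad O_{x,j}=P_{j-1}S_x^\alpha P_{j-1}-P_jS_x^\alpha P_j .$$

By (13), the last term has norm at most $C/N$, and $\|O_{x,j}\|\le CR_j^{-3}$. In addition, $P_jO_{x,j}P_j=0$.

For fixed $j$, divide the sites into at most $25R_j^2$ classes, within each of which the squares $\Lambda_{R_j}(x)$ are disjoint. For one class write $P_x=P_{R_j}(x)$, $O_x=e^{i\mathbf k\cdot x}O_{x,j}$, $o=\max_x\|O_x\|$ and $D=\sum_x(1-P_x)$. A triplet dimer meets at most two of the squares. Each state spanning $F_m$ therefore lies in the spectral subspace $D\le2m$, and so does $\psi$. The Schwarz inequality gives

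$$\sum_x\|(1-P_x)\psi\|\le\sqrt{2mN}.$$

Split $O_x=O_x(1-P_x)+U_x$, where $U_x=(1-P_x)O_xP_x$. The first part contributes at most $o\sqrt{2mN}$ to $\|\sum_xO_x\psi\|$. For the second part and $x\ne y$, disjointness gives

$$|\langle U_x\psi|U_y\psi\rangle|=|\langle U_y^\dagger\psi|U_x^\dagger\psi\rangle|\le o^2\,\|(1-P_x)\psi\|\,\|(1-P_y)\psi\| .$$

Hence $\|\sum_xU_x\psi\|^2\le o^2(N+2mN)$. Summing over the classes and over $j$, with $\sum_jR_j^2R_j^{-3}\le C$, we obtain

$$\Big\|\sum_xe^{i\mathbf k\cdot x}S_x^\alpha\,\psi\Big\|^2\le C_3N(m+1)\qquad(\psi\in F_m,\ \|\psi\|=1). \tag{21}$$

A single spin operator changes only one dimer. So the operator in (21) and its adjoint both map $F_m$ into $F_{m+1}$, which means that they change $\mathcal N$ by at most one. Decompose an arbitrary state into eigenvectors of $\mathcal N$. The images of components whose $m$ differ by three or more are orthogonal. Thus (21) implies (6), with $C=3C_3$.

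We turn to the condensate. Write $M=M^3$ and let $\psi_0$ be the normalized RVB state. On a single dimer $M$ interchanges $|s_b\rangle$ and $|t_b\rangle$, so (5) is proportional to $\Phi=e^{hM}\psi_0$.

Two superposed coverings form closed loops, and each loop admits two alternating spin patterns [2]. If the loops have $n_1,n_2,\dots$ sites, the pair of coverings contributes to $\|\Phi\|^2$ a positive weight proportional to $\prod_i2\cosh(hn_i)$. Averaging with these weights, and using $n_i\ge2$ and $\sum_in_i=N$, we get

$$m_s\ge\frac{\langle M\rangle}N=\frac1{2N}\overline{\sum_in_i\tanh(hn_i)}\ \ge\ \frac12\tanh2h. \tag{22}$$

This is the first inequality in (7). The second follows from (6).

For the third, note that $M^k\psi_0\in F_k$. By (21), the $k$-th term in the power series of $\Phi$ has norm at most

$$\frac{(C_3h^2N)^{k/2}}{\sqrt{k!}}\le\Big(\frac{eC_3h^2N}{k}\Big)^{k/2}.$$

This is at most $2^{-k}$ for $k>K=\lceil4eC_3h^2N\rceil$. The terms with $k\le K$ add up to a vector in $F_K$ of norm at most $\|\Phi\|+1$. Consequently

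$$\|\mathcal N^{1/2}\Phi\|\le\sqrt K\,(\|\Phi\|+1)+\sum_{k\ge1}\sqrt k\,2^{-k}.$$

Since $\|\Phi\|\ge1$ by Jensen's inequality, $\langle\mathcal N\rangle\le C(h^2N+1)$. This completes the proof of Theorem 2.

## VII. Discussion

We have shown that the nearest-neighbor RVB state is the vacuum of a local Hamiltonian in which every excitation carrying spin costs a finite energy. Throughout the Brillouin zone, the one-triplet states of Ref. [3] have energies between two positive constants.

We have also shown that Néel order requires a finite density of triplets, however the coverings are superposed. A condensate at $(\pi,\pi)$ produces order with $m_s$ comparable to $\sqrt\delta$, and no state with the same triplet density does better by more than a constant factor. The square-root dependence found in Ref. [3] thus survives the exact treatment of the overlaps. Theorem 2 does not refer to a Hamiltonian. Combined with Ref. [5], it shows that the Heisenberg ground state has a nonzero triplet density in the thermodynamic limit.

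The proofs of Theorem 1 and of Eq. (6) use the lattice only through its dimension and the local projectors $n_b$. With changes of notation they apply to the honeycomb and kagome lattices, for which Ref. [13] also supplies these projectors. The dimension enters in Section III, where an area $s^2$ balances two gradients. In three dimensions the RVB state is found numerically to be Néel ordered [16], and we expect neither result to hold there.

Several questions remain open. Our value of $\Delta$ is not a useful numerical estimate. The Hamiltonians (4) involve more spins per term than that of Cano and Fendley [7], which Theorem 1 does not cover. Finally, we have not determined the dispersion of the lowest spin excitation, or whether it is a bound triplet or the edge of a two-spinon continuum. Theorem 1 bounds both from below.

## Appendix

We derive (16). Each term of $H'$ has norm at most 1 and diameter at most $2\ell$, and it overlaps at most $25\ell^2$ terms. For an operator $O$ supported at distance $d'>0$ from $x$, the Lieb–Robinson series [17] gives

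$$\|[S_x^\beta(t),O]\|\le\|O\|\sum_{n\ge d'/2\ell}\frac{(50\ell^2|t|)^n}{n!}\le\|O\|\,\exp\!\Big(50e\ell^2|t|-\frac{d'}{2\ell}\Big).$$

Take $O=\sigma_y^\alpha$ and $d=|x-y|\ge\lambda$, so that $d'\ge d/2$. In the integral defining $\boldsymbol\tau_x$, times $|t|\le d/(400e\ell^3)$ contribute at most $Ce^{-d/8\ell}$. Longer times contribute at most $C_p(\ell^3/\Gamma d)^p$, because $F$ decays faster than any power. Both contributions are bounded by $C_p(\lambda/d)^p$.

For two filtered operators we use $\|[S_x^\beta(t),S_y^\alpha(t')]\|=\|[S_x^\beta(t-t'),S_y^\alpha]\|$. The same argument then applies with $|F|*|F|$ in place of $|F|$.
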